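# Stationary chaos as the long-time limit of weight-tied random networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A wide random network that reuses its weights is described by a two-time kernel solving a nonlocal Goursat problem. Since the work of Sompolinsky, Crisanti and Sommers, it has been assumed that this kernel converges at long times to one particular member of a continuum of stationary solutions. We prove this convergence for spherical mean-field dynamics under a condition on the stationary profile. The condition holds for the fully asymmetric pure spherical $p$-spin model at every $p\ge3$ and every temperature. It also holds for normalized weight-tied ResNets whose activation satisfies an explicit inequality, and for the Sompolinsky–Crisanti–Sommers network with power-law activations of exponent in $[2/3,1)$. As a consequence we obtain the Schrödinger formula for the mean-field Lyapunov exponent and the exact noise threshold for chaos. The unnormalized $\tanh$ network is not covered.

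## 1. Introduction

Consider the recurrent network
$$\dot h=-h+J\varphi(h),\tag{1}$$
where $J$ is an $N\times N$ matrix with independent $\mathcal N(0,1/N)$ entries. As $N\to\infty$, each coordinate becomes a Gaussian process whose covariance solves a closed equation in two time variables.

Sompolinsky, Crisanti and Sommers (1988), henceforth SCS, looked for solutions depending only on the time lag. They found a one-parameter family, and argued from a stability calculation that the dynamics selects the member whose correlations decay to zero. The standard predictions for the variance, autocorrelation and Lyapunov exponent of chaotic networks all rest on this selection.

The stability calculation does not show that the initial value problem becomes stationary. The diagonal of the kernel feeds back into every other entry, and this feedback could sustain oscillations. We call the question of convergence the *selection problem*.

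Our starting point is the idea of Muça Cirone, Lemercier and Salvi (2023). They showed that the Gram kernel of a wide weight-tied ResNet solves a nonlocal Goursat problem, which can be controlled through its characteristic structure and positive semidefiniteness. They work on a bounded depth interval. We follow the kernel along its characteristics to infinite depth, and find an inequality that both families of characteristics preserve.

### 1.1 Contributions

- We solve the selection problem for spherical mean-field dynamics under an admissibility condition (Theorem 3.2). This settles it for the fully asymmetric pure $p$-spin model at all temperatures (Corollary 3.4).
- We derive the mean-field Lyapunov exponent and the threshold for chaos from the initial value problem, without assuming stationarity (Theorem 3.5).
- We find the infinite-width-then-depth limit of normalized weight-tied ResNets (Theorem 4.1), and the long-time mean-field limit of (1) for power-law activations (Theorem 4.2).

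These results fall short of the full SCS prediction, since they cover neither $\varphi=g\tanh$ in (1) nor the sign activation. Throughout, the width tends to infinity before the time.

### 1.2 Notation

We fix a *temperature* $T\ge0$ and a nonlinear function
$$f(c)=\sum_{n\ge1}f_nc^n,\qquad f_n\ge0,\qquad f'(1)<\infty .$$
On $[0,1]$ we define
$$W(c)=\int_0^cf,\qquad \mu_*=\sqrt{T^2+2W(1)},$$
$$P(c)=\sqrt{\mu_*^2c^2-2W(c)},\qquad \Gamma(c)=\mu_*c-P(c).$$
The *stationary profile* $C_*:[0,\infty)\to(0,1]$ is given by
$$\tau=\int_{C_*(\tau)}^1\frac{dc}{P(c)} .$$
It solves $C_*''=\mu_*^2C_*-f(C_*)$ with $C_*(0)=1$ and $C_*'(0)=-T$, and it decays exponentially. This is the solution selected by SCS.

We write $|h|_N^2=\frac1N\sum_ih_i^2$, and $Z$ denotes a standard Gaussian variable.

Section 2 reviews earlier work. Section 3 treats spherical dynamics and Section 4 treats networks. Complete proofs are in the appendices.

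## 2. Related Work

Mean-field limits on bounded time intervals are well understood for asymmetric Gaussian couplings (Ben Arous and Guionnet, 1995; Moynot and Samuelides, 2002). Recent work gives rates and universality (Arnese and Hu, 2026; Touboul, 2026). Tensor Programs (Yang, 2019) handle weight sharing in discrete time. Hayou and Yang (2023) and Muça Cirone et al. (2023) pass to continuous depth through estimates that are uniform in the width.

The stationary solution and the Schrödinger formula are due to SCS; see Crisanti and Sompolinsky (2018) for a detailed account. Schuecker, Goedeke and Helias (2018) added noise and derived the criterion for chaos that we recover in Theorem 3.5. Recent studies of Lyapunov spectra (Clark, 2026; Wang and Dai, 2026), of predictability (Yadav et al., 2026) and of sublinear activations (Mato et al., 2026) build on stationary mean-field theory.

Asymmetric spherical models were studied by Crisanti and Sompolinsky (1987) for a linear force, and by Cugliandolo, Kurchan, Le Doussal and Peliti (1997) for higher degree. MacLaurin and Vilanova (2026) analyse the linear case. For symmetric couplings, Dembo, Guionnet and Mazza (2007) prove convergence to a stationary solution at high temperature.

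One nonlinear case is within reach of known methods. For a pure power at $T=0$, a change of time gives the local equation $\partial_x\partial_yK=K^{p-1}$. Its solution with constant data depends only on $xy$, and general blow-up profiles of this equation were classified by Merle and Zaag (2007). The reduction is lost for mixtures, and it acquires a source on the diagonal when $T>0$. We know of no earlier proof of convergence in the remaining cases treated here.

Our barrier is inspired by the steepness comparison for travelling fronts of Kolmogorov, Petrovskii and Piskunov (1937); see also McKean (1975). That argument uses a parabolic maximum principle, which is unavailable here. We instead compare level sets of a derivative of the kernel, in the spirit of Laplace's transformation of hyperbolic equations.

**Table 1.** Models for which the selection problem is solved.

| Model | Condition | Limiting correlation |
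|---|---|---|
| Asymmetric spherical $p$-spin | $p\ge3$, $T\ge0$ | $C_*(\tau)$ at lag $\tau$ |
| Normalized tied ResNet | Inequality (10) | $C_*(\mu_*^{-1}\log r)$ between depths $x$ and $rx$ |
| Network (1), $\varphi(x)=\operatorname{sgn}(x)\lvert x\rvert^\nu$ | $2/3\le\nu<1$ | $C_*(\tau/\mu_*)$ at lag $\tau$ |

## 3. Spherical dynamics

### 3.1 The model

The fully asymmetric spherical model is the diffusion
$$du=\big(F(u)-\mu u\big)\,dt+\sqrt{2T}\,dB$$
started from a uniformly random point. The components of $F$ are independent centred Gaussian fields with covariance $f(\langle u,u'\rangle/N)$, and the multiplier $\mu$ enforces $|u|_N=1$. The pure $p$-spin model has $f(c)=c^{p-1}$.

After multiplying $u$ by $a(t)=\exp\int_0^t\mu$, the standard mean-field equation of this model becomes the nonlocal Goursat problem
$$K(s,t)=1+\int_0^s\!\!\int_0^ta(s')a(t')f\big(C(s',t')\big)\,dt'ds'+2T\int_0^{s\wedge t}a^2,\tag{2}$$
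where
$$a(t)=\sqrt{K(t,t)},\qquad C(s,t)=\frac{K(s,t)}{a(s)a(t)} .$$
We take (2) as the object of study in this section. It has a unique continuous positive semidefinite solution with $K\ge1$ (Lemma A.1).

Set $\mu=a'/a$ and, for $s\le t$,
$$Q(s,t)=\frac1{a(s)}\int_0^sa(s')f\big(C(s',t)\big)\,ds'.$$
This is the overlap between the state at time $s$ and the force at time $t$. On $0\le s\le t$, equation (2) gives
$$\partial_tC=Q-\mu(t)C,\qquad \partial_sQ=f(C)-\mu(s)Q,\tag{3}$$
$$C(t,t)=1,\qquad Q(0,t)=0,\qquad \mu(t)=T+Q(t,t).\tag{4}$$

### 3.2 The long-time regime

Let $\ell(c)=cf'(c)/f(c)$.

**Definition 3.1.** The pair $(f,T)$ is *admissible* if, on $(0,1)$,

- **(A1)** $f/\Gamma$ is nonincreasing;
- **(A2)** $c(1-c)\ell'(c)\le\ell(c)$.

Condition (A1) says that the stationary overlap $\Gamma(C_*(\tau))$ is log-concave in $\tau$.

**Theorem 3.2.** *Let $(f,T)$ be admissible. Then $\mu(t)<\mu_*$ for all $t$, and*
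$$\int_0^\infty(\mu_*-\mu(t))\,dt<\infty,\qquad \lim_{t\to\infty}\mu(t)=\mu_* .$$
*Moreover,*
$$\lim_{s\to\infty}\ \sup_{\tau\ge0}\big|C(s,s+\tau)-C_*(\tau)\big|=0 .$$

Since the convergence is uniform in the lag, there is no ageing and no persistent oscillation.

*Idea of proof.* The stationary solution satisfies $Q=\Gamma(C)$. We show that the true solution satisfies $Q<\Gamma(C)$ and $\mu<\mu_*$ at all times. The gap $C-\Gamma^{-1}(Q)$ is transported in $t$, and its source is transported in $s$. Admissibility makes the source of this second equation nonnegative. We then pair the equations with the translation mode of the stationary solution. Convexity of $f$ bounds the integral of $\mu_*-\mu$, and the sign found in the first step turns this bound into convergence. See Appendices B.1–B.3.

Admissibility can be checked on the coefficients. Put
$$\bar n=\frac{\sum_n n\,\frac{n-1}{n+1}f_n}{\sum_n\frac{n-1}{n+1}f_n}.$$

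**Proposition 3.3.** *The pair $(f,T)$ is admissible in each of the following cases:*

1. *$f$ is a pure power and $T\ge0$ is arbitrary;*
2. *$2\big(f'(1)-f(1)\big)+T^2(\bar n^2-1)\le f'(0)$;*
3. *$T=0$, $f$ is odd and $f'(1)\le\frac75f(1)$.*

**Corollary 3.4.** *For the pure $p$-spin model with $p\ge3$ and $T\ge0$, Theorem 3.2 holds with*
$$\mu_*=\sqrt{T^2+2/p},\qquad 
C_*(\tau)=\left(\frac{\cosh\theta}{\cosh\big(\theta+\frac{p-2}{2}\mu_*\tau\big)}\right)^{2/(p-2)},$$
*where $\tanh\theta=T/\mu_*$.*

### 3.3 The Lyapunov exponent

An infinitesimal random perturbation of the initial state has mean-field covariance $G(s,t)/(a(s)a(t))$, where
$$G(s,t)=1+\int_0^s\!\!\int_0^tf'(C)\,G .\tag{5}$$
Let $\Lambda>0$ be such that $\Lambda^2$ is the top of the spectrum of $\partial_\tau^2+f'(C_*(|\tau|))$ on $L^2(\mathbb R)$.

**Theorem 3.5.** *Let $(f,T)$ be admissible. Then*
$$\lambda:=\lim_{t\to\infty}\frac1{2t}\log\frac{G(t,t)}{a(t)^2}=\Lambda-\mu_* .$$
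*The sign of $\lambda$ is that of $f(1)-2W(1)-T^2$. In particular $\lambda>0$ at $T=0$.*

*Idea of proof.* By Theorem 3.2, the potential in (5) converges uniformly on late quadrants. We compare $G$ with separated solutions built from ground states. See Appendix B.4.

**Remark.** The pure $p$-spin model is therefore chaotic exactly when $T^2<1-2/p$. At $T=0$ the ground state is $C_*^{p/2}$, which gives $\lambda=(p-2)/\sqrt{2p}$.

## 4. Weight-tied networks

### 4.1 The model

Let $\varphi$ be nonlinear and absolutely continuous, with $\mathbb E\varphi(Z)=0$ and $\mathbb E\varphi'(Z)^2<\infty$. For standard Gaussians $Z,Z'$ with correlation $c$, set
$$f(c)=\mathbb E[\varphi(Z)\varphi(Z')].\tag{6}$$
By the Hermite expansion, $f$ has the form required in Section 1.2, and
$$f(1)=\mathbb E\varphi(Z)^2,\qquad f'(1)=\mathbb E\varphi'(Z)^2,\qquad f'(0)=\big(\mathbb E\varphi'(Z)\big)^2.\tag{7}$$
In this section $T=0$. If $\Phi'=\varphi$, the Hermite expansion also gives
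$$\mu_*^2=2\operatorname{Var}\Phi(Z).\tag{8}$$

A *normalized weight-tied ResNet* in continuous depth $x\ge0$ is the solution of
$$\frac{dh}{dx}=J\varphi\Big(\frac{h}{|h|_N}\Big),\tag{9}$$
where $h(0)\sim\mathcal N(0,I_N)$ is independent of $J$.

### 4.2 The infinite-width-then-depth regime

**Theorem 4.1.** *Let $\varphi$ be as above and Lipschitz, and suppose that*
$$2\big(\mathbb E\varphi'(Z)^2-\mathbb E\varphi(Z)^2\big)\le\big(\mathbb E\varphi'(Z)\big)^2.\tag{10}$$
*Then for every $r\ge1$,*
$$\lim_{x\to\infty}\ \lim_{N\to\infty}\ \frac{\langle h(x),h(rx)\rangle}{Nx^2}=\mu_*^2\,r\,C_*\Big(\frac{\log r}{\mu_*}\Big),$$
*where the inner limit is in probability.*

So the norm of the hidden state grows linearly in depth, with the explicit slope (8). The cosine similarity of two layers depends asymptotically only on the ratio of their depths.

*Idea of proof.* Tensor Programs and a width-uniform Euler estimate give the kernel at finite depth. A change of time turns its equation into (2). See Appendix C.1.

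**Remark.** For $\varphi(x)=\operatorname{erf}(bx)$ we have $f(c)=\frac2\pi\arcsin(\vartheta c)$ with $\vartheta=2b^2/(1+2b^2)$. Inequality (10) then holds whenever $b^2\le3/2$.

### 4.3 The long-time regime without normalization

Let $h(0)$ in (1) have independent $\mathcal N(0,q_0)$ entries, with $q_0>0$. The SCS mean-field equation is
$$(1+\partial_s)(1+\partial_t)\Delta(s,t)=\mathbb E[\varphi(h_s)\varphi(h_t)],\qquad \Delta(t,0)=\Delta(0,t)=q_0e^{-t},\tag{11}$$
where $h$ is a centred Gaussian process with covariance $\Delta$.

**Theorem 4.2.** *Let $\varphi(x)=\operatorname{sgn}(x)|x|^\nu$ with $2/3\le\nu<1$. For every $q_0>0$ and $\tau\ge0$,*
$$\lim_{t\to\infty}\Delta(t,t+\tau)=\mu_*^{2/(1-\nu)}\,C_*(\tau/\mu_*).$$

*Idea of proof.* By homogeneity, the variance affects the correlation only through a change of time. See Appendix C.2.

## 5. Conclusion and future work

We proved that the mean-field dynamics selects the SCS solution for pure asymmetric spherical models at all temperatures and for two families of weight-tied networks. The proof combines a barrier for the Goursat problem with a convexity identity.

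The identity holds for every $f$, but the barrier needs (A1). That condition fails for $f=\arcsin$, which corresponds to the sign activation. For $g\tanh$ in (1) there is a further difficulty, because the shape of $f$ changes with the variance. Both cases remain open.

## A. Preliminaries

### A.1 The Goursat problem

**Lemma A.1.** *Equation (2) has a unique continuous positive semidefinite solution with $K\ge1$. It satisfies $0<C\le1$, $Q\ge0$, $\mu\ge0$, and (3)–(4). The function $Q$ is $C^1$ on $\{0\le s\le t\}$, and $Y=-\partial_tQ$ satisfies*
$$(\partial_s+\mu(s))Y=f'(C)\big(\mu(t)C-Q\big),\qquad Y(0,t)=0,\tag{12}$$
$$\mu'(t)=f(1)-\mu(t)\big(\mu(t)-T\big)-Y(t,t).\tag{13}$$

*Proof.* By the Schur product theorem, the right side of (2) preserves the set of continuous positive semidefinite kernels with $K\ge1$. Its diagonal is at most $1+(f(1)t+2T)\int_0^ta^2$. Hence the Picard iterates starting from $1$ are uniformly bounded on compact sets.

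Since $f'(1)<\infty$, the integrand is Lipschitz in $(K(s,s),K(s,t),K(t,t))$ on bounded sets of positive semidefinite matrices with entries at least $1$. The usual Volterra estimate gives convergence of the iterates and uniqueness.

Differentiating (2) in $t$ for $s\le t$, and along the diagonal, gives (3)–(4). Differentiating the definition of $Q$ in $t$ gives (12). Equation (13) is the derivative of $\mu=T+Q(t,t)$. ∎

### A.2 The stationary profile

Write $P(c)=c\rho(c)$, where
$$\rho^2=\mu_*^2-w,\qquad w(c)=\frac{2W(c)}{c^2}=\sum_n\frac{2f_n}{n+1}c^{n-1}.$$
The function $w$ is convex and strictly increasing. So $\rho$ is concave and decreasing, with $\rho>0$ on $[0,1)$ and $\rho(1)=T$.

It follows that $P$ is concave and $\Gamma$ is convex. On $(0,1)$ we have
$$\Gamma'=\mu_*-\rho-c\rho'>0,\qquad P-cP'=-c^2\rho'\ge0 .$$
Also $\Gamma(0)=0$ and $\Gamma(1)=\mu_*-T$.

From $PP'=\mu_*^2c-f$ we obtain
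$$P\Gamma'=f-\mu_*\Gamma .\tag{14}$$
The left side equals $P(\mu_*-\rho)+c^2w'/2$, so $f-\mu_*\Gamma>0$ on all of $(0,1]$.

The integral defining $C_*$ converges at $1$, because $w'(1)>0$. Since $\rho(0)>0$, the profile decays exponentially.

Put $Q_*=\Gamma(C_*)$, $U=-C_*'$ and $V=-Q_*'$. By (14),
$$U=\mu_*C_*-Q_*,\qquad V=f(C_*)-\mu_*Q_*>0 .\tag{15}$$
Thus $C_*(t-s)$ and $Q_*(t-s)$ solve (3) with $\mu\equiv\mu_*$. Differentiating (15) gives
$$U'=V-\mu_*U,\qquad V'=\mu_*V-f'(C_*)U,\tag{16}$$
and we have $U\ge0$ and $U(0)=T$.

Finally, $\ell(c)$ is the mean of $n$ under weights proportional to $f_nc^n$, and $c\ell'(c)$ is the variance. In particular $\ell\ge1$ and $\ell'\ge0$.

## B. Proofs for spherical dynamics

In Appendices B.1–B.4, the pair $(f,T)$ is admissible.

### B.1 An inequality for the barrier

For $m\in[0,\mu_*]$ and $x\in(0,1)$, define
$$\beta_m(x)=\frac{\Gamma'(x)\big(mx-\Gamma(x)\big)}{\Gamma(x)} .$$
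We have $\beta_0=-\Gamma'$, and (14) gives $\beta_{\mu_*}=f/\Gamma-\mu_*$. Both are nonincreasing, by convexity of $\Gamma$ and by (A1) respectively. Since $\beta_m$ is affine in $m$, it follows that $\beta_m'\le0$ for all $m\in[0,\mu_*]$.

**Lemma B.1.** *Let $0<x<1$, $x\le c\le1$ and $r=\Gamma(x)$. Let $r\le m\le\mu_*$ and $0\le m'\le\mu_*$. Then*
$$H:=f'(c)(mc-r)-\beta_m(x)f(c)-\frac{r\beta_m'(x)}{\Gamma'(x)}\big(f(c)-m'r\big)\ \ge\ 0 .$$
*The inequality is strict if $m=\mu_*$ and $c>x$.*

*Proof.* Dividing by $f(c)$,
$$\frac H{f(c)}=\ell(c)\Big(m-\frac rc\Big)-\beta_m(x)+\frac{r|\beta_m'(x)|}{\Gamma'(x)}\Big(1-\frac{m'r}{f(c)}\Big).$$
The last term is nondecreasing in $c$ and nonincreasing in $m'$. Since $m\ge r$ and $\ell'\ge0$, the derivative in $c$ of the first term satisfies
$$\ell'(c)\Big(m-\frac rc\Big)+\frac{r\ell(c)}{c^2}\ \ge\ \frac r{c^2}\big(\ell(c)-c(1-c)\ell'(c)\big)\ \ge\ 0,$$
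by (A2). If $m=\mu_*$, this derivative is strictly positive, because $r/c\le\Gamma(x)/x<\mu_*$.

It therefore suffices to prove $H\ge0$ for $c=x$ and $m'=\mu_*$. Regard all functions as functions of $x$, and put
$$L=mx-\Gamma=P-(\mu_*-m)x,$$
so that $\Gamma\beta_m=\Gamma'L$. Using (14) twice,
$$H=f'L-(P\Gamma'+\mu_*\Gamma)\beta_m-P\Gamma\beta_m'=f'L-\mu_*\Gamma'L-P(\Gamma'L)' .$$
Differentiating (14) gives $f'=(P\Gamma')'+\mu_*\Gamma'$. Hence
$$H=\Gamma'\,(P'L-PL')=(\mu_*-m)\,\Gamma'\,(P-xP')\ \ge\ 0 .\qquad∎$$

### B.2 The barrier is never crossed

**Proposition B.2.** *For all $0\le s\le t$,*
$$\mu(t)<\mu_*,\qquad Q(s,t)<\Gamma(C(s,t)),\qquad Q(s,t)\le Q_*(t-s).$$

*Proof.* The first two inequalities hold at $s=t=0$, and they are open conditions. Suppose that $t_0\in(0,\infty)$ is the first value of $t$ at which one of them fails. Their nonstrict versions then hold for $s\le t\le t_0$.

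*Step 1: the level function.* For $s\le t\le t_0$,
$$\partial_sQ\ge f(C)-\mu_*\Gamma(C)>0 .$$
Hence, for $0<s<t\le t_0$,
$$0<Q(s,t)<Q(t,t)=\mu(t)-T\le\Gamma(1).$$
So $\gamma=\Gamma^{-1}(Q)$ lies in $(0,1)$. Moreover $\gamma\le C$ and $Q\le\mu(t)$.

*Step 2: two transport equations.* Define
$$X(s,t)=Y-Q\,\beta_{\mu(t)}(\gamma)=Y-\Gamma'(\gamma)\big(\mu(t)\gamma-Q\big).$$
We have $\partial_t\gamma=-Y/\Gamma'(\gamma)$ and $\partial_s\gamma=(f(C)-\mu(s)Q)/\Gamma'(\gamma)$. Equations (3) and (12) therefore give
$$(\partial_t+\mu(t))(C-\gamma)=\frac{X}{\Gamma'(\gamma)},\qquad (\partial_s+\mu(s))X=H .\tag{17}$$
Here $H$ is the expression in Lemma B.1 evaluated at
$$(x,c,m,m')=(\gamma,\,C,\,\mu(t),\,\mu(s)).$$
By Step 1 the lemma applies, so $H\ge0$.

As $s\downarrow0$, the functions $Y$, $Q$ and $\gamma$ tend to $0$, so $X\to0$. The second equation in (17) thus gives $X\ge0$. The first then gives, for $0<s<t_0$,
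$$\frac{a(t_0)}{a(s)}\,(C-\gamma)(s,t_0)\ \ge\ 1-\Gamma^{-1}\big(\mu(s)-T\big)\ >\ 0 .$$
Also $Q(0,t_0)=0<\Gamma(C(0,t_0))$. Thus $Q<\Gamma(C)$ at $(s,t_0)$ for every $s<t_0$.

On the diagonal, $Q<\Gamma(C)$ is equivalent to $\mu<\mu_*$. By the definition of $t_0$, we must therefore have $\mu(t_0)=\mu_*$.

*Step 3: the diagonal.* At $t=t_0$ we have $m=\mu_*$, and $C>\gamma$ for $s<t_0$. So $H>0$ by Lemma B.1, and the function $s\mapsto a(s)X(s,t_0)$ increases strictly from $0$.

By (14),
$$X(s,t_0)=Y-f(\gamma)+\mu_*Q .$$
As $s\uparrow t_0$ we have $\gamma\to1$. By (13), the right side tends to $-\mu'(t_0)$. Hence $\mu'(t_0)<0$, which is impossible when $\mu$ first reaches $\mu_*$ from below at $t_0$. The first two inequalities therefore hold for all times.

*Step 4: the last inequality.* For $0<s<t$, equation (14) gives
$$\partial_s\gamma\ge\frac{f(\gamma)-\mu_*\Gamma(\gamma)}{\Gamma'(\gamma)}=P(\gamma).$$
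Integrating from $s$ to $t$ and using $\gamma(t,t)\le1$, we obtain $\int_{\gamma(s,t)}^1dc/P\ge t-s$. This means $\gamma(s,t)\le C_*(t-s)$, which is the claim. ∎

### B.3 Proof of Theorem 3.2

Put $\varepsilon=\mu_*-\mu$, which is positive by Proposition B.2. Below, $C_*$, $Q_*$, $U$ and $V$ are evaluated at $t-s$ unless indicated otherwise.

*Step 1: $\varepsilon$ is integrable.* Let $\delta C=C-C_*$ and $\delta Q=Q-Q_*$. Then
$$\partial_t\,\delta C=\delta Q-\mu_*\delta C+\varepsilon(t)C,$$
$$\partial_s\,\delta Q=f(C)-f(C_*)-\mu_*\delta Q+\varepsilon(s)Q .$$
Combining these with (16), and using $\partial_sU=-U'$, we get
$$\partial_t(V\delta C)+\partial_s(U\delta Q)=U\big[f(C)-f(C_*)-f'(C_*)\delta C\big]+\varepsilon(t)VC+\varepsilon(s)UQ .\tag{18}$$
The bracket is nonnegative because $f$ is convex. So all three terms on the right are nonnegative.

We integrate (18) over $0\le s\le t\le L$. The boundary values are
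$$\delta C(s,s)=0,\qquad \delta Q(t,t)=-\varepsilon(t),\qquad \delta Q(0,t)=-Q_*(t).$$
The left side integrates to
$$\int_0^LV(L-s)\,\delta C(s,L)\,ds+\int_0^LU(t)Q_*(t)\,dt-T\int_0^L\varepsilon .$$
This is at most $2\Gamma(1)$, since $\int_0^\infty V=\Gamma(1)$, $\int_0^\infty U=1$, $\delta C\le1$ and $Q_*\le\Gamma(1)$.

Since $Q\ge0$ and $\mu\le\mu_*$, equation (3) gives $C(s,t)\ge e^{-\mu_*(t-s)}$. Keeping only the middle term on the right of (18), we find
$$\Big(\int_0^1V(\tau)e^{-\mu_*\tau}d\tau\Big)\int_1^L\varepsilon(t)\,dt\le2\Gamma(1).$$
Therefore $E:=\int_0^\infty\varepsilon<\infty$.

*Step 2: $\varepsilon$ tends to zero.* By (12),
$$|Y(t,t)|\le2\mu_*f'(1)\int_0^te^{-\int_s^t\mu}\,ds\le2f'(1)e^E .$$
By (13), $\mu'$ is bounded. An integrable Lipschitz function tends to zero, so $\mu(t)\to\mu_*$.

*Step 3: the upper bound on $C$.* We solve the first equation in (3) and use $Q\le Q_*$. With $\tau=t-s$, this gives
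$$C(s,t)\le e^{\int_s^t\varepsilon}\Big(e^{-\mu_*\tau}+\int_0^\tau e^{-\mu_*(\tau-\tau')}Q_*(\tau')\,d\tau'\Big)=e^{\int_s^t\varepsilon}\,C_*(\tau).\tag{19}$$
Hence $C(s,s+\tau)\le C_*(\tau)+o(1)$ as $s\to\infty$, uniformly in $\tau$.

*Step 4: the lower bound on $C$.* We solve the second equation in (3) backwards from the diagonal:
$$Q(s,t)=e^{\int_s^t\mu}\big(\mu(t)-T\big)-\int_s^te^{\int_s^{s'}\mu}f\big(C(s',t)\big)\,ds' .$$
The stationary solution satisfies the same identity with $\mu\equiv\mu_*$. By Steps 2 and 3,
$$Q(s,s+\tau)\ge Q_*(\tau)-o(1)$$
uniformly for bounded $\tau$. Since $C\ge\Gamma^{-1}(Q)$, we obtain $C(s,s+\tau)\ge C_*(\tau)-o(1)$ uniformly for bounded $\tau$. For large $\tau$, both $C$ and $C_*$ are uniformly small by (19). ∎

### B.4 Proof of Theorem 3.5

Let $A(\tau)=f'(C_*(|\tau|))$. The function $A-f_1$ is positive and decays exponentially. By standard one-dimensional spectral theory, $\Lambda^2>f_1$ is a simple eigenvalue of $\partial_\tau^2+A$, with a positive, even, exponentially decaying eigenfunction $\psi$.

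The ratio $z=\psi'/\psi$ is defined on all of $\mathbb R$ and satisfies $z'\le\Lambda^2-z^2$. If $|z|>\Lambda$ at some point, then $z$ would blow up in one of the two directions. So $|z|\le\Lambda$.

Fix $0<\delta<\Lambda^2/2$. By Theorem 3.2 there is $s_0$ such that
$$|f'(C(s,t))-A(t-s)|\le\delta\qquad\text{for }s,t\ge s_0 .$$
For a function $M$ on this quadrant, write
$$F_M(s,t)=M(s,s_0)+M(s_0,t)-M(s_0,s_0).$$
Then
$$G=F_G+\int_{s_0}^s\!\int_{s_0}^tf'(C)\,G,$$
and the integral operator is a positive Volterra operator. Iterating (5) shows that $G$ is nondecreasing in each variable and that $1\le G\le e^{2\sqrt{f'(1)st}}$. Hence
$$1\le F_G\le2e^{2\sqrt{f'(1)s_0(s\vee t)}} .$$

*Upper bound.* Let $\Lambda_+^2=\Lambda^2+\delta$ and $M=e^{\Lambda_+(s+t)}\psi(t-s)$. Then
$$\partial_s\partial_tM=(A+\delta)M\ge f'(C)M .$$
Both first derivatives of $\log M$ are at least $\Lambda_+-\Lambda>0$. So $F_M$ is positive and grows exponentially in $s\vee t$. Thus $F_G\le bF_M$ for some constant $b$, and $G\le bM$ by Volterra comparison.

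*Lower bound.* Choose $L$ such that the top Dirichlet eigenvalue $\Lambda_L^2$ of $\partial_\tau^2+A$ on $[-L,L]$ is at least $\Lambda^2-\delta$. Extend the positive eigenfunction $\psi_L$ by zero. Then $\psi_L''\ge(\Lambda_L^2-A)\psi_L$ as measures on $\mathbb R$.

Let $\Lambda_-^2=\Lambda_L^2-\delta$ and $M=e^{\Lambda_-(s+t)}\psi_L(t-s)$. Then $\partial_s\partial_tM\le f'(C)M$ as measures, and $F_M$ is bounded. So $M\le bG$ for some constant $b$.

Letting $\delta\to0$ in the two bounds gives $\frac1{2t}\log G(t,t)\to\Lambda$. Since $\frac1t\log a(t)\to\mu_*$, we obtain $\lambda=\Lambda-\mu_*$.

*The sign.* By (16), $U''=(\mu_*^2-A)U$ on $(0,\infty)$. Since $\psi'(0)=0$, integration by parts gives
$$(\Lambda^2-\mu_*^2)\int_0^\infty\psi U=\int_0^\infty(\psi''U-\psi U'')=\psi(0)\,U'(0).$$
Finally,
$$U'(0)=-C_*''(0)=f(1)-\mu_*^2=f(1)-2W(1)-T^2 .$$
At $T=0$ this equals $\sum_n\frac{n-1}{n+1}f_n>0$. ∎

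### B.5 Proofs of Proposition 3.3 and Corollary 3.4

Put $k=f/c$. Since $\Gamma=cw/(\mu_*+\rho)$,
$$\frac f\Gamma=\frac kw\,(\mu_*+\rho).\tag{20}$$

*Case 1.* For a pure power, $k/w$ and $\ell$ are constant, and $\rho$ is decreasing. This gives (A1) and (A2). For $f=c^{p-1}$ we have
$$P(c)=\mu_*c\sqrt{1-(1-T^2/\mu_*^2)\,c^{p-2}},$$
and the formula in Corollary 3.4 solves $C_*'=-P(C_*)$.

*Case 2.* Using $w=\mu_*^2-\rho^2$, the logarithmic derivative of (20) is
$$\frac{k'}k-\frac{\mu_*+\rho}{2\rho}\,\frac{w'}w .$$
Let $\bar n(c)$ be the mean of $n$ under weights proportional to $\frac{n-1}{n+1}f_nc^{n-1}$. It is nondecreasing in $c$, and $\bar n(1)=\bar n$. We have
$$k'=\tfrac12\big(\bar n(c)+1\big)\,w',\qquad k\ge w .$$
So (A1) follows once $\rho(c)\,\bar n(c)\le\mu_*$.

Since $\rho(c)^2=T^2+\int_c^1w'$, monotonicity of $\bar n(\cdot)$ and Jensen's inequality give
$$\rho(c)^2\bar n(c)^2\le T^2\bar n^2+\int_0^1\bar n(y)^2w'(y)\,dy\le T^2\bar n^2+\sum_{n\ge2}\frac{2n^2}{n+1}f_n .$$
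The right side equals
$$\mu_*^2+T^2(\bar n^2-1)+2\big(f'(1)-f(1)\big)-f'(0),$$
which is at most $\mu_*^2$ by hypothesis. This proves (A1).

For (A2), the hypothesis forces $f_1>0$. We bound the variance $c\ell'$ by the second moment about $1$, and use $(1-c)(n-1)c^{n-1}\le1$:
$$c(1-c)\ell'(c)\le\frac{1-c}{f_1}\sum_n(n-1)^2f_nc^{n-1}\le\frac{f'(1)-f(1)}{f_1}\le\frac12\le\ell(c).$$

*Case 3.* Let $D=f'(1)-f(1)$, so that $D\le\frac25f(1)$. Since $f$ is odd, $D\ge2(f(1)-f_1)$. Hence
$$f_1\ge f(1)-D/2\ge2D,$$
and Case 2 applies. ∎

## C. Proofs for weight-tied networks

### C.1 Proof of Theorem 4.1

Let $K$ solve (2) with $T=0$ and with $f$ given by (6). Put $x(t)=\int_0^ta$, and define
$$\mathcal K(x(s),x(t))=K(s,t),\qquad \alpha(x)=\sqrt{\mathcal K(x,x)}\ge1 .$$
Then $\alpha$ is $C^1$, and
$$\mathcal K(x,y)=1+\int_0^x\!\!\int_0^yf\Big(\frac{\mathcal K(x',y')}{\alpha(x')\alpha(y')}\Big)\,dy'dx'.\tag{21}$$

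*Step 1: the width limit with deterministic normalization.* We follow the method of Muça Cirone et al. (2023). Fix a bounded depth interval, and work on the event
$$\{\|J\|\le3,\ \tfrac12\le|h(0)|_N\le2\},$$
whose probability tends to $1$. Let $\tilde h$ solve
$$\tilde h'=J\varphi\big(\tilde h/\alpha(x)\big),\qquad \tilde h(0)=h(0).$$
The vector field has Lipschitz and growth constants independent of $N$. Its Euler scheme $(\tilde h_j)$ with step $\delta$ therefore has error $O(\delta)$ in $|\cdot|_N$, uniformly in $N$.

For fixed $\delta$, the scheme is a tensor program with linearly bounded nonlinearities. The master theorem of Yang (2019, Theorem 5.4) states in this case that $\langle\tilde h_j,\tilde h_l\rangle/N$ converges almost surely to
$$\mathcal K^\delta_{jl}=1+\delta^2\sum_{j'<j,\ l'<l}\mathbb E\Big[\varphi\Big(\frac{\zeta_{j'}}{\alpha(j'\delta)}\Big)\varphi\Big(\frac{\zeta_{l'}}{\alpha(l'\delta)}\Big)\Big],\qquad \zeta\sim\mathcal N(0,\mathcal K^\delta).$$

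For Lipschitz $\varphi$, the map $\Sigma\mapsto\mathbb E[\varphi(\zeta_1)\varphi(\zeta_2)]$ is Lipschitz on covariance matrices whose diagonal lies in a compact subset of $(0,\infty)$. To see this for smooth $\varphi$, note that the derivatives of this map are $\mathbb E[\varphi'(\zeta_1)\varphi'(\zeta_2)]$, $\frac12\mathbb E[\varphi''(\zeta_1)\varphi(\zeta_2)]$ and the symmetric term. The second is bounded by the identity
$$\Sigma_{11}\,\mathbb E[\varphi''(\zeta_1)\varphi(\zeta_2)]=\mathbb E[\zeta_1\varphi'(\zeta_1)\varphi(\zeta_2)]-\Sigma_{12}\,\mathbb E[\varphi'(\zeta_1)\varphi'(\zeta_2)].$$
The general case follows by approximation.

The diagonal of $\mathcal K^\delta$ is at least $1$, and it is bounded uniformly in $\delta$ by linear growth. By (21), $\mathcal K$ satisfies the same recursion up to $O(\delta)$. The discrete Gronwall inequality gives $\mathcal K^\delta\to\mathcal K$. Hence
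$$\langle\tilde h(x),\tilde h(y)\rangle/N\to\mathcal K(x,y)$$
locally uniformly, in probability. In particular $|\tilde h|_N\to\alpha$.

*Step 2: the true normalization.* As long as $h\ne0$,
$$\Big|\frac h{|h|_N}-\frac{\tilde h}{\alpha}\Big|_N\le\frac{2|h-\tilde h|_N}{|\tilde h|_N}+\Big|\frac{|\tilde h|_N}\alpha-1\Big| .$$
By Gronwall's inequality, with probability tending to $1$ the solution $h$ stays away from $0$, and $\sup|h-\tilde h|_N\to0$ in probability. So $h$ has the same limiting kernel $\mathcal K$.

*Step 3: the depth limit.* By (7) and (10), Case 2 of Proposition 3.3 applies. Theorem 3.2 shows that $a(t)e^{-\mu_*t}$ has a positive limit. Consequently $x(t)\sim a(t)/\mu_*$, and the inverse function satisfies
$$t(rx)-t(x)\to\mu_*^{-1}\log r .$$
Therefore
$$\frac{\mathcal K(x,rx)}{x^2}=\frac{\alpha(x)\alpha(rx)}{x^2}\,C\big(t(x),t(rx)\big)\longrightarrow\mu_*^2\,r\,C_*\Big(\frac{\log r}{\mu_*}\Big).\qquad∎$$

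### C.2 Proof of Theorem 4.2

Since $\mathbb E|Z|^{2\nu}=(2\nu-1)\,\mathbb E|Z|^{2\nu-2}$, equation (7) gives
$$\frac{f'(1)}{f(1)}=\frac{\nu^2}{2\nu-1}\le\frac43\qquad\text{for }\tfrac23\le\nu<1 .$$
So $(f,0)$ is admissible by Case 3 of Proposition 3.3. Let $K$, $a$, $C$ and $\mu$ be the corresponding solution of (2).

Define $z$ and $\theta$ by
$$z'=(1-\nu)\big(\mu(\theta)-z\big),\qquad \theta'=1/z,\qquad z(0)=q_0^{(1-\nu)/2},\qquad \theta(0)=0 .$$
Since $0\le\mu\le\mu_*$, the function $z$ stays positive and bounded. Hence $\theta\to\infty$. By Theorem 3.2, $z\to\mu_*$ and $\theta'\to1/\mu_*$.

Put $b=z^{1/(1-\nu)}$. Then $1+b'/b=\mu(\theta)\theta'$, so
$$e^tb(t)=\sqrt{q_0}\,a(\theta(t)).$$
Define
$$\Delta(s,t)=b(s)b(t)\,C(\theta(s),\theta(t))=q_0e^{-s-t}K(\theta(s),\theta(t)).$$
By (2),
$$(1+\partial_s)(1+\partial_t)\Delta=\big(b(s)b(t)\big)^\nu f\big(C(\theta(s),\theta(t))\big).$$
By homogeneity of $\varphi$, the right side is $\mathbb E[\varphi(h_s)\varphi(h_t)]$. The boundary values are those of (11), so $\Delta$ solves (11).

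The solution of (11) is unique by the Volterra argument of Lemma A.1, applied to $e^{s+t}\Delta\ge q_0$. Finally,
$$b(t)\to\mu_*^{1/(1-\nu)},\qquad \theta(t+\tau)-\theta(t)\to\tau/\mu_*,$$
and the claim follows from Theorem 3.2. ∎
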